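\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theostar}{Theorem}
\renewcommand{\thetheostar}{\Alph{theostar}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bk}{\mathbf k}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mob}{\operatorname{Mob}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tors}{\tau^{(2)}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

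\title[Twisted $L^2$-torsion at the holonomy]{Twisted $L^2$-torsion is not analytic at the holonomy of a one-cusped manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'enard and Raimbault state that the twisted $L^2$-torsion of a hyperbolic 3--manifold of finite volume is real-analytic near a holonomy character. We show that this is false for every manifold with one cusp, and we prove a corrected statement: the logarithm of the torsion is a real-analytic function plus an exponentially small term which vanishes only at the holonomy.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact oriented 3--manifold whose interior is hyperbolic of finite volume, let $\pi=\pi_1(M)$, and let $\rho_0\colon\pi\to\SL_2(\CC)$ lift the holonomy. A representation $\rho\colon \pi\to\SL_2(\CC)$ twists the $L^2$-chain complex of the universal cover. The Fuglede--Kadison determinants of the twisted differentials give the torsion
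\[
\tors(M,\rho)=\prod_p\det(\partial_p)^{(-1)^p},
\]
which is set to $0$ unless the complex is $L^2$-acyclic and of determinant class. The main theorem of L\'eo B\'enard and Jean Raimbault \cite{BR} asserts that this function on the character variety $X(M)$ is real-analytic near $[\rho_0]$.

This paper set out to give a simpler proof of that theorem. It does not give one, because the theorem is false. We disprove it and show what holds instead.

\subsection{Regularity of the torsion near the holonomy}
If $M$ is closed then $[\rho_0]$ is isolated by Weil rigidity, and there is nothing to prove. If $M$ has one cusp then $X(M)$ has a holomorphic coordinate $w$ centred at $[\rho_0]$, and we write $\rho_w$ for the corresponding representations.

\begin{theostar}\label{main}
Suppose that $M$ has one cusp. There are a real-analytic function $f$ near $0\in\CC$ and constants $c,C>0$ such that $\log\tors(M,\rho_0)=f(0)$ and, for all small $w\neq0$,
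\[
e^{-C/|w|^2}\ \le\ \log\tors(M,\rho_w)-f(w)\ \le\ e^{-c/|w|^2}.
\]
In particular $\tors(M,\cdot)$ is not real-analytic on any neighbourhood of $[\rho_0]$.
\end{theostar}

Every hyperbolic knot exterior is thus a counterexample. What survives is that the torsion is continuous at $[\rho_0]$ and has an asymptotic Taylor expansion there, which converges, but not to the torsion. We do not treat manifolds with several cusps.

\subsection{The spectral gap}
The proof in \cite{BR} (we refer to the arXiv version) rests on a spectral gap for the combinatorial Laplacians of $(M,\partial M)$ twisted by $\rho_0$. There is no such gap when $\partial M\ne\emptyset$. A gap would make the relative $L^2$-cochain complex contractible. By Poincar\'e duality and the self-duality of $\rho_0$, the complex of $M$ would be contractible too, and hence so would that of $\partial M$. But on a cusp group $\rho_0$ is a sign character times a unipotent representation, so the Fourier transform of the complex of a boundary torus is not exact at that character.

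The error in \cite{BR} is to compute the bottom of the spectrum from the quotients $\|d\omega\|/\|\omega\|$ over all compactly supported forms; these vanish on exact forms. The comparison with $\HH^3$ made there does give a weaker statement, our Lemma \ref{vanish}.

\subsection{Method and earlier work}
The regularity of twisted torsions is a question of Wolfgang L\"uck \cite{Lueck}. Yi Liu \cite{Liu} proved continuity for one-dimensional twists. Jianru Duan \cite{Duan} proved that the torsion is always positive, and continuous on triangular representations. We do not use these results.

We reduce the torsion to the determinant of an operator $b-qY$. Here $b,q$ are functions on a disc in the dual of the cusp group, $b$ has a simple zero, $q$ is about $w$ at that zero, and $Y$ couples different horoballs. The model case is that of a circular element $Y$ free from $b$; see \cite{BL}, and Ping Zhong's determinant formula \cite{Zhong}, also stated in \cite[Theorem 7.7]{BYZ}. In that model the determinant is governed by the equation $\int(|b|^2+\eta^2)^{-1}=|w|^{-2}$. Since $\int|b|^{-2}$ diverges logarithmically, there is an exponentially small solution $\eta>0$, as in the BCS gap equation. Our work is to show that the same happens for $\pi$, where there is no freeness.

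Several tools are borrowed. Lemma \ref{vanish} combines the use of Whitney forms in \cite{BR} with strong acyclicity \cite{BV}; it is an $L^2$-version of an argument in \cite{MP1}. We use the operator-valued $R$-transform of Voiculescu \cite{Voi} and Speicher \cite{Spe}, and the standard Hermitisation trick. Formula \eqref{LW} is of Luttinger--Ward type \cite{LW}. Lemma \ref{loops} is a variant of Osin's inequality for isolated components \cite{Osin}, proved with truncated projections in the spirit of \cite{HO}.

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:cusp} reduces the torsion to a scalar operator. Section \ref{sec:cum} estimates free cumulants over the cusp group. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $M$ has one cusp. We recall what we need on characters, determinants and cumulants.

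\subsection{The character variety}
Let $P=\langle m,\ell\rangle$ be the cusp group. It is malnormal and undistorted in $\pi$. We normalise
\[
\rho_0(m)=\chi(m)\sm{1&1\\0&1},\qquad \rho_0(\ell)=\chi(\ell)\sm{1&\omega\\0&1},
\]
where $\chi\colon P\to\{\pm1\}$ is a character and $\omega\notin\mathbb R$. The function $w=\chi(m)\Tr\rho(m)-2$ is a local holomorphic coordinate at $[\rho_0]$ \cite[Theorem 1.1]{MP2}. As $\rho_0$ is irreducible, we can choose $\rho_w$ holomorphic in $w$.

We identify $\widetilde M$ with the complement in $\HH^3$ of the interiors of disjoint horoballs $H_B$, $B\in\pi/P$, and fix $o\in\partial H_P$. Upper half-space coordinates are written $(z,y)$.

\subsection{Algebras and determinants}
Let $\cN$ be the von Neumann algebra of $\pi$, with trace $\tr$ and norm $\|x\|_2=\tr(x^*x)^{1/2}$. Traces on matrix algebras and corners are not renormalised. Put $\log\det x=\tr\log|x|$, which is $-\infty$ if $x$ has a kernel. The determinant is multiplicative, also over the diagonal blocks of a triangular matrix, and it extends to affiliated operators with $\tr\log^+|x|<\infty$ \cite{HS}. For a holomorphic family, $\log\det x_w$ is subharmonic \cite{Brown}, and it is harmonic if the $x_w$ are invertible. We write $\equiv$ for equality up to a harmonic function of $w$ near $0$.

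The von Neumann algebra of $P$ is $L^\infty(\Theta)$, where $\Theta$ is the dual torus with its Haar probability measure. We use the coordinates $m=\chi(m)e^{i\theta_1}$, $\ell=\chi(\ell)e^{i\theta_2}$, so that $\theta=0$ is the character $\chi$. Let $E\colon\cN\to L^\infty(\Theta)$ be the conditional expectation, and put $x^\circ=x-Ex$.

Let $|\gamma|$ be a word length on $\pi$. For $x=\sum x(\gamma)\gamma$, with scalar or matrix coefficients, and $\alpha\ge0$, put
\[
\|x\|_{(\alpha)}=\Big\|\sum_\gamma |x(\gamma)|\,e^{\alpha|\gamma|}\gamma\Big\|_{\ell^2\pi\to\ell^2\pi}.
\]
The completion $\cA_\alpha$ of $\CC\pi$ is a Banach algebra, and $\cA=\cA_0$ lies in $C^*_r(\pi)$. If $x\in\cA_\alpha$ for some $\alpha>0$, then $\|x\|_{(\alpha)}\to\|x\|_{(0)}$ as $\alpha\to0$. On elements supported in $P$ these norms are weighted $\ell^1$-norms, because $P$ is amenable.

Given $\varepsilon>0$, to be fixed later, and $g\in M_2(L^\infty(\Theta))$, put
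\[
\|g\|_\pm=\sum_{p\in P}|g(p)|\,e^{\pm\varepsilon|p|}.
\]
Let $\cE$ be the Banach algebra where $\|\cdot\|_+$ is finite, and $\cG$ the completion for $\|\cdot\|_-$. Elements of $\cE$ extend holomorphically to a fixed complex neighbourhood of $\Theta$. The space $\cG$ is an $\cE$-bimodule, paired with $\cE$ by $\int\Tr(\Sigma g)$. We have $\|g\|_-\le C_\varepsilon\|g\|_{L^1}$, and the Dirac mass at $\theta$ is a real-analytic function of $\theta$ with values in $\cG$.

\subsection{Free cumulants}
Let $E$ be a trace-preserving conditional expectation of a finite von Neumann algebra onto a subalgebra $\mathcal B$. The free cumulants of an element $T$ are
\[
\kappa_n(g_1,\dots,g_{n-1})=\sum_{\nu}\Mob(\nu,1_n)\,E_\nu(Tg_1,\dots,Tg_{n-1},T),\qquad g_i\in\mathcal B.
\]
Here $\nu$ runs over non-crossing partitions, $\Mob$ is their M\"obius function, and $E_\nu$ is the nested expectation. The absolute values of the coefficients sum to at most $16^n$. Put $R_T(g)=\sum_{n\ge1}\kappa_n(g,\dots,g)$. By \cite{Voi,Spe}, for small $a\in\mathcal B$,
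\begin{equation}\label{dyson}
g=E\big[(1-aT)^{-1}a\big]\quad\text{satisfies}\quad g=a+aR_T(g)g .
\end{equation}
This identity determines the germ of $R_T$. Since $\tr(\kappa_n(g_1,\dots,g_{n-1})g_n)$ is cyclically symmetric, $R_T$ is the gradient of $\Phi_T(g)=\int_0^1\tr(R_T(sg)g)\,ds$.

\section{Reduction to the cusp}\label{sec:cusp}

In Subsections \ref{ss:matrix}--\ref{ss:model} we express the torsion as the determinant of a scalar operator $b-qS$. In Subsection \ref{ss:coupling} we show that $S$ really couples different horoballs.

\subsection{A square matrix}\label{ss:matrix}
For a $\CC\pi$-module $\cH$, let $C^*(M;\cH)$ be the cochain complex with coefficients in $\cH\otimes\rho_w$. As $\rho_w$ is self-dual, we may compute the torsion from cochains.

A handle decomposition relative to $\partial M$ gives a cell structure with one vertex and one 3-cell, containing the standard torus. After handle slides, some interior edge represents a loxodromic element $\gamma_0$, and the boundary of the 3-cell has coefficient $\gamma_1-1$ on some interior 2-cell, with $\gamma_1$ loxodromic. Indeed the edges generate $\pi$, as do the dual edges, and $\gamma p^n$ is loxodromic for large $n$ if $p$ is parabolic and does not commute with $\gamma$.

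The matrices $\gamma_i\rho_w(\gamma_i)-1$ are invertible over $\ell^1(\pi)$. Delete these two cells from the coboundary $C^1\to C^2$, and call the resulting square matrix $A_w$, of size $n$. The usual minor formula for the torsion \cite[Lemma 3.2]{DFL} gives
\[
\log\tors(M,\rho_w)\equiv\log\det A_w .
\]

The complex of the torus is the Koszul complex of $X=m\rho_w(m)-1$ and $X'=\ell\rho_w(\ell)-1$. Write $\rho_w(\ell)=a_1+a_2\rho_w(m)$ with holomorphic scalars $a_i$. Then $X'=\varphi_1+\ell a_2m^{-1}X$, where $\varphi_1=\ell(a_1+a_2m^{-1})-1$ is scalar, so we may replace $X'$ by $\varphi_1$. The upper right entry of $X$ is a unit of $\CC P$, so $X$ is equivalent to $\operatorname{diag}(1,\varphi_2)$ with $\varphi_2=\det X$. Explicitly,
\begin{equation}\label{phi}
\varphi_1|_{w=0}=e^{i\theta_2}(1-\omega+\omega e^{-i\theta_1})-1,\qquad
\varphi_2=(e^{i\theta_1}-1)^2-we^{i\theta_1}.
\end{equation}
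Thus, after holomorphic changes of basis over $\CC P$, the torus complex is the sum of a contractible complex and
\[
\cH\xrightarrow{(-\varphi_2,\varphi_1)^{\mathsf T}}\cH^2\xrightarrow{\ \varphi=(\varphi_1,\varphi_2)\ }\cH .
\]
Let $j$ restrict a 1-cochain to the torus and project it to this $\cH^2$. We may then assume that $A_w=\sm{A'\\ \varphi j}$, where $A'$ has $n-1$ rows.

\subsection{A vanishing lemma}

\begin{lemma}\label{vanish}
For $w=0$ the map $C^*(M,\partial M;\cA)\to C^*(M;\cA)$ is null-homotopic.
\end{lemma}

\begin{proof}
Give $\HH^3\times\CC^2$ its $\SL_2(\CC)$-invariant metric. By the Matsushima--Murakami formula, the Laplacian $\Delta$ on forms with values in this flat bundle is bounded below by a positive definite algebraic operator. See \cite[Section 2]{MP1} for the formula and for degrees $1,2$; in degrees $0,3$ positivity holds because $\CC^2$ has no invariant vector. So $\Delta\ge c>0$, and $h=d^*\Delta^{-1}$ satisfies $dh+hd=1$ on compactly supported forms.

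Let $\mathsf K$ be the kernel of $\Delta^{-1}$. Conjugating $\Delta$ by $e^{\alpha d(o,\cdot)}$ (Agmon's estimate) shows that, for small $\alpha>0$,
\[
\int_{d(o,x)\ge1}e^{2\alpha d(o,x)}|\mathsf K(o,x)|^2dx<\infty .
\]
The integrand is radial, and there are at least $ce^{2r}$ disjoint unit balls centred on the sphere of radius $r$. Local elliptic estimates therefore bound $\mathsf K$ and its derivatives by $Ce^{-(1+\alpha)r}$ at distance $r\ge2$.

By homotopy invariance we may use a smooth triangulation. Smooth Whitney forms \cite[IV.27]{Whitney} give a chain map $W$ from finitely supported relative cochains to compactly supported forms on $\HH^3$. If $I$ is integration over simplices, then $IW$ is the map in the statement. So $IhW$ is an equivariant null-homotopy, with coefficients $O(e^{-(1+\alpha)d(o,\gamma o)})$.

For $s>1$ the kernel $e^{-sd(x,x')}$ is bounded on $L^2(\HH^3)$, by Schur's test with the function $y$. It is then bounded on $\ell^2$ of the separated set $\pi o$. Taking $s=1+\alpha/2$ shows that the entries of $IhW$ are limits of their truncations in $\|\cdot\|_{(0)}$, so they lie in $\cA$.
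\end{proof}

\subsection{The scalar model}\label{ss:model}
Let $w=0$. By \eqref{phi}, $\varphi$ vanishes only at $\theta=0$, where $\varphi_1=i(\theta_2-\omega\theta_1)+O(|\theta|^2)$ and $\varphi_2=O(|\theta|^2)$. The rank one projection $\hat e=\varphi^*\varphi/|\varphi|^2$ is therefore Lipschitz, with $\hat e(0)=\sm{1&0\\0&0}$ and second derivatives $O(|\theta|^{-1})$. These derivatives are in $L^{3/2}$, so $\hat e\in M_2(\ell^1P)$ by the Hausdorff--Young and H\"older inequalities.

\begin{lemma}\label{invert}
For $w=0$ the map $\sm{A'\\ \hat ej}\colon\cA^n\to\cA^{n-1}\oplus\hat e\cA^2$ is invertible.
\end{lemma}

\begin{proof}
Let $(v',v)$ be in the target. Since $\gamma_1\rho_0(\gamma_1)-1$ is invertible, $(v',\varphi v)$ extends over the deleted 2-cell to a cocycle. Its restriction to the torus is exact, so it equals $dx$ by Lemma \ref{vanish}. Subtracting a coboundary, we make $x$ vanish on the edge $\gamma_0$. Then $A'x=v'$ and $\varphi jx=\varphi v$. As $\varphi=\varphi\hat e$ is injective on $\hat e\cA^2$, we get $\hat ejx=v$.

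So the map has a right inverse. Both modules have von Neumann dimension $n$, so this is also a left inverse.
\end{proof}

By polynomial approximation and functional calculus, $\hat e$ is an $\ell^1$-limit of real-analytic rank one orthogonal projections $e$ with $e(0)=\hat e(0)$. For $e$ close to $\hat e$, the map $\tilde A_w=\sm{A'\\ ej}$ is invertible over $\cA$ at $w=0$, with inverse bounded independently of $e$. Approximate this inverse by a finitely supported matrix and sum a Neumann series. This shows that $\tilde A_w$ is invertible over $\cA_\alpha$, holomorphically in $w$, for $\alpha$ and $w$ small depending on $e$.

Let $\xi$ be the restriction of $\tilde A_w^{-1}$ to $e\cA^2$. Then
\[
A'\xi=0,\qquad j\xi=e+\bS,\qquad \bS=(1-e)\bS e .
\]
Choose Borel unit vectors $u_+(\theta)\in\operatorname{im}e$ and $u_-(\theta)\in\ker e$, real-analytic near $0$ and equal there to $(1,0)$ and $(0,1)$ up to $O(|\theta|)$. Put
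\[
S=u_-^*\bS u_+,\qquad b=\varphi u_+,\qquad q=-\varphi u_-,\qquad k=q/b .
\]
These depend on $w$; a subscript $0$ means $w=0$. The matrix $A_w\tilde A_w^{-1}$ is triangular with diagonal blocks $1$ and $b-qS$. Hence
\begin{equation}\label{model}
\log\tors(M,\rho_w)\equiv\log\det(b-qS).
\end{equation}
The function $b_0$ is bounded away from zero outside any neighbourhood of $0$. Near $0$ the functions $b,q$ are analytic in $(w,\theta)$, and
\begin{equation}\label{bq}
b=i(\theta_2-\omega\theta_1)+O(|w|+|\theta|^2),\qquad q=w+O(|w||\theta|+|\theta|^2).
\end{equation}

From now on $2\times2$ matrices are written in the frame $(u_-,u_+)$, but their weighted norms are computed in the standard frame. Put
\[
x^\#=\begin{pmatrix}0&x\\-x^*&0\end{pmatrix},\qquad k^\flat=\begin{pmatrix}0&-\bar k\\k&0\end{pmatrix}.
\]
In the standard frame $S^\#=\bS-\bS^*$ and $k_0^\flat=\bk-\bk^*$, where
\[
\bk=u_+k_0u_-^*=-(e\hat ee)^{-1}e\hat e(1-e).
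\]
This tends to $0$ in $\ell^1$ as $e\to\hat e$, while $\|S_0^\#\|_{(0)}\le K/2$ with $K$ independent of $e$. Let $C_0\ge1$ be the constant of Lemma \ref{loops} below, which depends only on $M$ and the word length. We fix $e$, and then $\varepsilon\le1/C_0$, so that $e\in\cE$ and, for small $w$,
\begin{equation}\label{choices}
\|k_0^\flat\|_{(0)}\le\kappa:=\frac1{1000K},\qquad \|S^\#\|_{(C_0\varepsilon)}< K .
\end{equation}

\subsection{The coupling does not vanish}\label{ss:coupling}
Below, $D$ and $D'$ are discs centred at $0\in\Theta$, and $|D|$ is the measure of $D$.

\begin{lemma}\label{coupling}
Let $\hat S=S_0(1-k_0S_0)^{-1}$. There is $c>0$ such that, for all small $D$,
\[
\liminf_{|D'|\to0}\ |D'|^{-1}\|1_D\hat S^\circ1_{D'}\|_2^2\ \ge\ c|D| .
\]
\end{lemma}

\begin{proof}
Take $w=0$. Let $\cH$ be the unitary representation induced from $\chi$, with cyclic vector $\delta$ satisfying $p\delta=\chi(p)\delta$. As $P$ is amenable, $C_r^*(\pi)$ acts on $\cH$. By malnormality, $\cH$ is the sum of $\CC\delta$ and of copies $\ell^2(P)\gamma\delta$ of $L^2(\Theta)$, one for each double coset $P\gamma P\ne P$. Fix such a $\gamma$, and denote the corresponding component by a subscript $\gamma$.

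The closed $\CC^2$-valued form $\psi=\sm{z\\1}dz$ on $\HH^3$ has norm proportional to $y^{3/2}$. It is an eigenvector of the upper triangular group, and $P$ acts on it by $\chi$. The Eisenstein series $\sum_{gP}y(g^{-1}\,\cdot\,)^3$ converges, so integrating $\sum_{gP}g\delta\otimes g_*\psi$ over edges gives a cocycle $a\in C^1(M;\cH)$.

On $\partial H_P$ we have $|\gamma_*\psi|=O(|z|^{-3})$. So the $\gamma$-component of $a|_{\partial M}$ has $\ell^1$ coefficients, and is a continuous function on $\Theta$. Its value at $0$ is represented by the form $\sum_p\chi(p)p_*\gamma_*\psi$ on the torus. Pair this form with $\psi$, using the determinant on $\CC^2$. The result is $\int_{\partial H_P}\det(\gamma_*\psi\wedge\psi)$.

By the Bruhat decomposition, this integral is a non-zero multiple of the same integral for $\gamma=\sm{0&-1\\1&0}$, over a horosphere at some height $y$. In that case $\gamma_*\psi=\pm\sm{1\\-z'}dz'$ with $z'=-\bar z/(|z|^2+y^2)$, and the integral is
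\[
\pm\int_\CC\frac{y^4}{(|z|^2+y^2)^3}\,dz\wedge d\bar z\neq0 .
\]
So the cohomology class at $\theta=0$ is non-zero, and $(ja)_\gamma(0)\ne0$. Since $\varphi\,(ja)_\gamma=0$, continuity gives $\hat e\,(ja)_\gamma=0$ everywhere. Hence $((1-e)ja)_\gamma(0)\ne0$.

Subtract a coboundary from $a$ to obtain $x$ vanishing on the edge $\gamma_0$. This changes $(ja)_\gamma$ by $(-\varphi_2,\varphi_1)\phi$ for some $\phi\in L^2(\Theta)$, and the norm of this change on $D$ is $o(|D|^{1/2})$. Therefore
\[
\|1_D((1-e)jx)_\gamma\|^2\ge c|D|\quad\text{for small }D.
\]
Now $A_0x=0$, so $x=\xi v$ with $v\in e\cH^2$ and $\varphi e(1-\bk\bS)v=0$. The kernel of $\varphi e$ on $e\cH^2$ is the line through $u_+(0)\delta$. Thus $(1-e)jx=\bS v$ is a multiple of $\hat\bS u_+(0)\delta$, where $\hat\bS=\bS(1-\bk\bS)^{-1}=u_-\hat Su_+^*$ has entries in $\cA$.

Finally, let $T_\gamma$ be the part of $T\in C_r^*(\pi)$ supported on $P\gamma P$. We claim that
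\[
\lim_{|D'|\to0}|D'|^{-1/2}\|1_DT_\gamma1_{D'}\|_2=\|1_D(T\delta)_\gamma\|.
\]
For finitely supported $T$ this is Plancherel's formula on $P\times P$. In general it follows by density, since both sides are seminorms bounded by $\|T\|$. Apply it to the entries of $\hat\bS$, and use the orthogonality of distinct double cosets.
\end{proof}

\section{Free cumulants over the cusp group}\label{sec:cum}

We show that the $R$-transform over $P$ is continuous for the weak norm $\|\cdot\|_-$, and then restrict to a small disc in $\Theta$. The geometric input is proved in Subsection \ref{ss:loops}.

\subsection{The main estimate}
Suppose that $\gamma_1p_1\cdots\gamma_np_n=1$ with $\gamma_i\in\pi$ and $p_i\in P$. Put
\[
x_i=\gamma_1p_1\cdots\gamma_i,\qquad x_i'=x_ip_i,\qquad B_i=x_iP,\qquad \lambda=\sum_\nu\Mob(0_n,\nu).
\]
The sum is over the non-crossing partitions of $\{1,\dots,n\}$ such that $i\mapsto B_i$ is constant on each block.

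\begin{lemma}\label{loops}
There is $C_0$, independent of $n$, such that $\lambda\ne0$ implies $\sum_i|p_i|\le C_0\sum_i(1+|\gamma_i|)$.
\end{lemma}

\begin{proposition}\label{cumul}
Let $T\in M_2(\cA_{C_0\varepsilon})$ have norm less than $K$. Then $R_T$, taken over $M_2(L^\infty(\Theta))$, extends to the ball $\|g\|_-<1/(100K)$ of $\cG$. The extension is holomorphic in $(T,g)$, takes values in $\cE$, and satisfies $\|R_T(g)\|_+\le80K$.
\end{proposition}

\begin{proof}
By approximation we may take $T$ and the $g_i$ finitely supported, and expand $\kappa_n$ in group elements. The term $E_\nu(\gamma_1p_1,\dots,\gamma_{n-1}p_{n-1},\gamma_n)$ vanishes unless the product of its arguments is an element $p_n^{-1}$ of $P$. Removing interval blocks one at a time, we see that it then equals $p_n^{-1}$ if $i\mapsto B_i$ is constant on the blocks of the Kreweras complement $\nu^c$, and $0$ otherwise. As $\Mob(\nu,1_n)=\Mob(0_n,\nu^c)$, the cumulant of these group elements is $\lambda p_n^{-1}$.

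We have $|\lambda|\le16^n$. When $\lambda\neq0$, Lemma \ref{loops} and $C_0\varepsilon\le1$ give
\[
e^{\varepsilon|p_n|}\le \exp(n)\prod_{i\le n}e^{C_0\varepsilon|\gamma_i|}\prod_{i<n}e^{-\varepsilon|p_i|}.
\]
Put $\tilde T=\sum|T(\gamma)|e^{C_0\varepsilon|\gamma|}\gamma$ and $\tilde g_i=\sum|g_i(p)|e^{-\varepsilon|p|}p$. Then
\[
\|\kappa_n(g_1,\dots,g_{n-1})\|_+\le44^n\|E(\tilde T\tilde g_1\cdots\tilde g_{n-1}\tilde T)\|_{\ell^1P}\le(44K)^n\prod_i\|g_i\|_- ,
\]
because on $P$ the $\ell^1$-norm of an element with non-negative coefficients is its operator norm. Now sum over $n$.
\end{proof}

\subsection{Restriction to a disc}
From now on $D$ is sufficiently small, and $w$ is sufficiently small depending on $D$. Constants do not depend on $D$ or $w$ unless we say so. Put $k'=(1-1_D)k$. As $k_0$ is continuous at $0$ and vanishes there, $\|k'-k_0\|_\infty$ is as small as we wish. Define
\[
Y=1_DS(1-k'S)^{-1}1_D\in1_D\cN1_D .
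\]

\begin{proposition}\label{disc}
\begin{enumerate}
\item $\log\tors(M,\rho_w)\equiv\log\det(b-qY)$, the determinant being taken in $1_D\cN1_D$.
\item There is a holomorphic map $R$ from $\{\|g\|_-<\kappa\}$ to $\{\|\Sigma\|_+<100K\}$, real-analytic in $w$, such that $R_{Y^\#}(g)=R(g)|_D$ for small $g\in M_2(L^\infty(D))$.
\item The map $\phi\mapsto E(Y^\circ\phi Y^{\circ*})$ on $L^\infty(D)$ has an integral kernel $L$ with $c\le L\le C$ on $D\times D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Multiply $b-qS$ on the left by $1_D+(1-1_D)b^{-1}$ and on the right by $(1-k'S)^{-1}$. Both factors are invertible and holomorphic in $w$. The result is triangular, with diagonal blocks $b-qY$ and $1-1_D$. Now use \eqref{model}.

(2) For $\|\Sigma\|_+<100K$ put $g'(\Sigma)=(1-k'^\flat\Sigma)^{-1}k'^\flat$. With $k_0$ in place of $k'$, its $\ell^1$-norm would be at most $\kappa/0.9$, by \eqref{choices}. Replacing $k_0$ by $k'$ changes it little in $L^\infty$, so $\|g'(\Sigma)\|_-\le2\kappa$. By Proposition \ref{cumul}, for $\|g\|_-<\kappa$ the holomorphic map
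\begin{equation}\label{fixed}
\Sigma\longmapsto R_{S^\#}\big(g+g'(\Sigma)\big)
\end{equation}
sends the ball of radius $100K$ in $\cE$ into that of radius $80K$. By the Earle--Hamilton theorem \cite{EH}, such a map has a unique fixed point, which is the limit of its iterates. Call it $R(g)$. It is holomorphic in $g$, and in $w,\bar w$ regarded as independent variables. If $\|g\|_\infty<\kappa$, the same theorem shows that it is also the only fixed point in the ball of radius $100K$ of $M_2(L^\infty(\Theta))$.

Let $a\in M_2(L^\infty(D))$ be small. Apply \eqref{dyson} to $S^\#$ and $a+k'^\flat$; this is allowed, as both sides are holomorphic on the ball of radius $2\kappa$. Let $\tilde g$ be the resulting expectation and $\Sigma=R_{S^\#}(\tilde g)$. Summing the geometric series in $k'^\flat$ gives
\[
g:=1_D\tilde g=E[(1-aY^\#)^{-1}a].
\]
Outside $D$, \eqref{dyson} says $\tilde g=g'(\Sigma)$, so $\Sigma$ is fixed by \eqref{fixed} and $\Sigma=R(g)$. On $D$ it says $g=a+aR(g)g$. This identifies $R_{Y^\#}$.

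(3) The $(1,1)$ entry of the second cumulant of $Y^\#$ is $-E(Y^\circ g_{22}Y^{\circ*})$. So $L$ is obtained by evaluating the derivative of $R$ at $0$ on Dirac masses. It is non-negative and continuous in $w$. By Cauchy's estimates it is bounded and Lipschitz in $(\theta,\theta')$, uniformly in $D$. It therefore suffices to show that $\int_DL(\theta,0)\,d\theta\ge c|D|$ at $w=0$.

Put $X=1_D\hat S1_D$. The resolvent identity gives $X=Y+Xk_0Y$, whence
\[
X^\circ=Y^\circ+(Xk_0Y^\circ)^\circ+X^\circ k_0\,EY .
\]
Since $\|k_0X\|$, $\|Xk_0\|$ and $\|k_0\|\|Y\|$ are less than $1/10$, we get $\|X^\circ1_{D'}\|_2\le2\|Y^\circ1_{D'}\|_2$ for $D'\subset D$. But $\|Y^\circ1_{D'}\|_2^2=\int_{D\times D'}L$. Divide by $|D'|$ and apply Lemma \ref{coupling}.
\end{proof}

\subsection{Proof of Lemma \ref{loops}}\label{ss:loops}
Identify $\pi$ with its orbit $\pi o$, so that each coset $B$ lies on $\partial H_B$. Choose upper half-space coordinates $(z_B,y_B)$ with $H_B=\{y_B\ge1\}$ and $z_B(o)=0$. We claim that for $x\in\widetilde M$,
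\begin{equation}\label{geom}
\sum_{B:\ |z_B(x)|\ge4}y_B(x)\le2 .
\end{equation}
For such a $B$, the segment $[x,o]$ lies on a semicircle of radius at least $2$ and contains its top. So it spends length at least $2$ in $H_B$. Before it enters $H_B$, the function $\log y_B$ grows at speed at least $1/2$. If $i$ of these horoballs come before $H_B$, it follows that $y_B(x)\le e^{-i}$. This proves \eqref{geom}.

Put $\phi_B=\max(0,1-5/|z_B|)\,z_B$, which is a $1$-Lipschitz function of $z_B$. We have
\begin{equation}\label{sums}
\sum_B|\phi_B(x\gamma)-\phi_B(x)|\le C|\gamma|\quad(x,\gamma\in\pi),\qquad
\sum_{B\ne B'}\diam\phi_B(B')\le4\quad(B'\in\pi/P).
\end{equation}
For the first bound we may assume that $\gamma$ is a generator. Then $|z_B(x\gamma)-z_B(x)|\le C\min(y_B(x),y_B(x\gamma))$, and \eqref{geom} applies at both points.

For the second, let $x$ be the point of $H_{B'}$ nearest to $o$. In the coordinates of $B$, the horoball $H_{B'}$ is a Euclidean ball of diameter $d\le1$. If $\phi_B$ does not vanish on it, then $|z_B|\ge4$ throughout it. The geodesic from $o$ to its point at infinity is then a semicircle of radius at least $2$, which enters it at $x$, at height at least $d/2$. So $\diam\phi_B(B')\le2y_B(x)$, and \eqref{geom} applies again.

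Now assume $\lambda\ne0$ and fix a coset $B$. Place $1,\dots,n$ on a circle, and call $i$ a \emph{visit} if $B_i=B$. Group the terms of $\lambda$ according to the partition $\nu'$ induced on the other indices. The convex hulls of the blocks of $\nu'$ cut the disc into regions. Extending $\nu'$ amounts to choosing, independently in each region, a non-crossing partition of the visits it contains. The function $\Mob(0_n,\cdot)$ is multiplicative over blocks, and its sum over all non-crossing partitions of two or more points is zero. So there is a $\nu'$ for which each region contains at most one visit.

Going round a region of this $\nu'$ gives a closed path in $\pi$, with three kinds of steps:
\begin{itemize}
\item for each arc $(j-1,j)$ of the region, the step from $x_{j-1}'$ to $x_j$;
\item after such an arc, if $j$ is not a visit, a step inside the coset $B_j\neq B$;
\item at most once, the step from $x_i$ to $x_i'$ at a visit $i$.
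\end{itemize}
The increments of $\phi_B$ along this path sum to zero, and each arc belongs to one region. Hence
\[
\sum_{i:\,B_i=B}|\phi_B(x_i')-\phi_B(x_i)|\le\sum_j|\phi_B(x_j)-\phi_B(x_{j-1}')|+\sum_{j:\,B_j\ne B}\diam\phi_B(B_j).
\]
Sum over $B$ and use \eqref{sums}: the right side is at most $C\sum_j|\gamma_j|+4n$. Since $|\phi_B-z_B|\le5$, we also have $|p_i|\le C(|\phi_{B_i}(x_i')-\phi_{B_i}(x_i)|+10)$. The lemma follows. \qed

\section{Twisted $L^2$-torsion near the holonomy}\label{sec:proof}

By Proposition \ref{disc}(1), Theorem \ref{main} reduces to a statement about $\log\det(b-qY)$. We construct the analytic part in Subsection \ref{ss:analytic}, find the exponentially small scale in Subsection \ref{ss:scale}, and compare them in Subsection \ref{ss:end}. All integrals are over $D$.

\subsection{Structure of the $R$-transform}
Let $\Phi(g)=\int_0^1\int\Tr(R(sg)g)\,d\theta\,ds$, whose gradient is $R$. We consider
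\begin{equation}\label{shape}
g=\begin{pmatrix}g_1&-\bar u\\u&g_2\end{pmatrix}\in M_2(L^1(D)),\qquad g_1,g_2\ge0,\qquad\int g_1=\int g_2=\eta .
\end{equation}
Both $g$ and $Y^\#$ are fixed by the involution $x\mapsto Jx^*J$, where $J=\operatorname{diag}(1,-1)$. Hence so is $R(g)$, that is,
\[
R(g)=\begin{pmatrix}-\sigma_1&\sigma\\-\bar\sigma&-\sigma_2\end{pmatrix}\quad\text{with }\sigma_1,\sigma_2\text{ real}.
\]
Let $\Phi_0(u)=\Phi\sm{0&0\\u&0}$, and let $R_0(u)$ be the $(1,2)$ entry of $R\sm{0&0\\u&0}$. Then $R_0$ is the gradient of $\Phi_0$. We regard $\sigma$ and $R_0(u)$ as elements of the corner $(1-e)\cE e$; such an element is determined by its restriction to $D$.

\begin{lemma}\label{struct}
There is $\varrho>0$ such that, if $g$ is as in \eqref{shape} and $\|g\|_{L^1}<\varrho$, then on $D$
\begin{gather}
c\eta\le\sigma_1,\sigma_2\le C\eta,\qquad \|\sigma-R_0(u)\|_+\le C\eta^2,\label{s1}\\
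\int\Tr(R(g)g)-\Phi(g)=2\re\Big[\int\sigma u-\Phi_0(u)\Big]-\int\sigma_1g_1+O(\eta^4).\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
Expand $\Phi$ in cyclic words in $Y$ and $Y^*$. The entry $u$ sits between $Y$ and $Y$, the entry $-\bar u$ between $Y^*$ and $Y^*$, the entry $g_2$ between $Y$ and $Y^*$, and $g_1$ between $Y^*$ and $Y$. So each term has the same degree in $g_1$ as in $g_2$. By Cauchy's estimates,
\[
\Phi(g)=2\re\Phi_0(u)+\Phi_1+O(\eta^4),
\]
where $\Phi_1$ is bilinear in $(g_1,g_2)$. The corresponding expansion of the gradient gives the second bound in \eqref{s1}. Euler's identity gives $-\int\sigma_ig_i=\Phi_1+O(\eta^4)$ for $i=1,2$, and \eqref{s2} follows.

Finally $\sigma_1$ vanishes when $g_1=g_2=0$, so $\sigma_1(\theta)=\int L(\theta,\theta')g_2(\theta')\,d\theta'+O(\varrho\eta)$. The same holds for $\sigma_2$, with $g_1$ and the transposed kernel. Apply Proposition \ref{disc}(3) and take $\varrho$ small.
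\end{proof}

\subsection{The analytic part}\label{ss:analytic}
Fix a closed ball $\mathfrak B$ about $0$ in $(1-e)\cE e$ containing the $(1,2)$ entries of all values of $R$. For $\sigma\in\mathfrak B$ put
\[
V(\sigma)=1_D\,\frac q{b-q\sigma}.
\]
By \eqref{bq}, $b-q\sigma$ is $C^1$-close on $D$ to the real-linear isomorphism $i(\theta_2-\omega\theta_1)$. It therefore has a single zero $\theta_*=O(|w|)$, and $|b-q\sigma|\asymp r:=|\theta-\theta_*|$. Using \eqref{bq} again,
\begin{equation}\label{V}
|V|\le C\Big(\frac{|w|}r+r\Big)\ \text{ on }D,\qquad |V|\asymp\frac{|w|}r\ \text{ for }r\le|w| .
\end{equation}
In particular $\|V\|_{L^1}$ is small, and we can define
\[
\Psi_w(\sigma)=\int\log|b-q\sigma|+\re\Big[\int\sigma V(\sigma)-\Phi_0(V(\sigma))\Big].
\]

\begin{lemma}\label{analytic}
The map $\sigma\mapsto R_0(V(\sigma))$ is a $\frac12$-contraction of $\mathfrak B$. If $\sigma^w$ is its fixed point, then $f_1(w)=\Psi_w(\sigma^w)$ is real-analytic near $w=0$. Moreover
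\[
|\Psi_w(\sigma)-f_1(w)|\le C_D\|\sigma-\sigma^w\|_+^2\qquad(\sigma\in\mathfrak B),
\]
where $C_D$ depends on $D$.
\end{lemma}

\begin{proof}
Use polar coordinates centred at the moving zero: $\theta=\theta_*+s(v-\theta_*)$, with $s\in[0,1]$ and $v\in\partial D$. Then $d\theta=s\,\mathsf J\,ds\,dv$ with $\mathsf J$ affine in $\theta_*$, and $b-q\sigma=s\,\mathsf H$ with $\mathsf H$ nowhere zero. If $\delta_\theta\in\cG$ is the Dirac mass in the $(2,1)$ entry, then
\[
V(\sigma)=\iint\delta_\theta\,\frac{q\,\mathsf J}{\mathsf H}\,ds\,dv,\qquad
\int\log|b-q\sigma|=\iint(\log s+\log|\mathsf H|)\,s\,\mathsf J\,ds\,dv .
\]
Now regard $w,\bar w,\sigma,\bar\sigma$ as independent variables, with $w,\bar w$ small and $\sigma,\bar\sigma$ in twice the ball. The zero $\theta_*\in\CC^2$ of $b-q\sigma$ and $\bar b-\bar q\bar\sigma$ is holomorphic in these variables and is $O(|w|+|\bar w|)$. So $\mathsf H$ stays close to its value at $w=\bar w=0$, and both integrals extend to bounded holomorphic functions. Hence $V$, as a map to $\cG$, and $\Psi$ are real-analytic, with derivatives bounded in terms of $D$.

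At $w=0$ the derivative of $V$ is $\dot\sigma\mapsto V^2\dot\sigma$, which has norm $O(|D|^2)$ by \eqref{V}. It remains small for $w$ small depending on $D$. This gives the contraction property, and $\sigma^w$ is real-analytic by the implicit function theorem.

The derivative of $\int\log|b-q\sigma|$ is $-\re\int\dot\sigma V$. That of $\Psi_w$ is therefore the real part of the pairing of $\sigma-R_0(V)$ with $\dot V$. It vanishes at $\sigma^w$, and Taylor's formula gives the last claim.
\end{proof}

\subsection{The exponentially small scale}\label{ss:scale}
Let $w\ne0$. The operator $Z=b/q-Y$ is affiliated with $1_D\cN1_D$, and $Z^\#$ is skew-adjoint. For $t>0$ put
\[
g=E(t+Z^\#)^{-1},\qquad a_t=(t+(b/q)^\#)^{-1}.
\]
Both have norm at most $1/t$ and are real-analytic in $t$. The diagonal entries of $g$ are $E\,t(t^2+ZZ^*)^{-1}$ and $E\,t(t^2+Z^*Z)^{-1}$, so $g$ has the form \eqref{shape} with $\eta=\eta(t)>0$. Put
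\[
s_i=t+\sigma_i,\qquad\zeta=b/q-\sigma=1/V(\sigma),\qquad N=|\zeta|^2+s_1s_2 .
\]

\begin{lemma}\label{scale}
For all $t>0$ we have $\|g\|_{L^1}<\varrho$ and
\begin{equation}\label{sc}
g=\big(t+(b/q)^\#-R(g)\big)^{-1},\quad\text{that is,}\quad g_1=\frac{s_2}N,\quad g_2=\frac{s_1}N,\quad u=\frac{\bar\zeta}N .
\end{equation}
For $t$ small depending on $w$, we have $e^{-C/|w|^2}\le\eta\le e^{-c/|w|^2}$.
\end{lemma}

\begin{proof}
For large $t$, \eqref{dyson} gives $g=a_t+a_tR(g)g$, which is \eqref{sc}. By analyticity in $t$, this persists as $t$ decreases, as long as $\|g\|_{L^1}<\varrho$. In that range \eqref{s1} gives $s_1\asymp s_2\asymp t+\eta$. Integrating $g_1=s_2/N$ yields
\begin{equation}\label{gapeq}
\int\frac1N\asymp\frac\eta{t+\eta}\le1 .
\end{equation}
As $|g|\le CN^{-1/2}$, the Cauchy--Schwarz inequality gives $\|g\|_{L^1}\le C|D|^{1/2}$. This is less than $\varrho/2$ for $D$ small. By continuity, the range is all of $t>0$.

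By \eqref{V} and \eqref{gapeq},
\[
C\ge\int_{r\le|w|}\frac{|w|^2\,d\theta}{r^2+|w|^2(t+\eta)^2}\ge c|w|^2\log\frac1{t+\eta}.
\]
So $t+\eta\ge e^{-C/|w|^2}$. For small $t$ this gives $\eta\ge t$ and the lower bound on $\eta$. Then \eqref{gapeq} and \eqref{V} give
\[
c\le\int\frac1N\le C\int\Big(\min\Big(\frac1{\eta^2},\frac{|w|^2}{r^2}\Big)+r^2\Big)
\le C|w|^2\Big(1+\log^+\frac1{|w|\eta}\Big)+C|D|^2 .
\]
For $D$ small the last term is below $c/2$, and the upper bound on $\eta$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss:end}
We now fix $D$ and allow constants to depend on it. Let $w\neq0$ and $Q=b-qY=qZ$. Put
\[
F(t)=\tfrac12\log\det(QQ^*+t^2|q|^2)=\int\log|q|+\tfrac12\tr\log(t^2+ZZ^*).
\]
Then $F'(t)=\eta$. As $t\to0$, $F(t)$ decreases to $\log\det Q$, by comparison with $\frac12\log\det(QQ^*+Ct^2)$. We claim that, with $\Sigma=R(g)$,
\begin{equation}\label{LW}
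2F(t)=\int\log(|q|^2N)+\int\Tr(\Sigma g)-\Phi(g).
\end{equation}
Indeed $N$ is the pointwise determinant of $t+(b/q)^\#-\Sigma=g^{-1}$. So the first term on the right has derivative $\int\Tr(g-\dot\Sigma g)$. The other two together have derivative $\int\Tr(\dot\Sigma g)$, because $R$ is the gradient of $\Phi$. Both sides thus have derivative $2\eta$. As $t\to\infty$ we have $\|a_t\|\to0$, so both sides equal $\int\log(|b|^2+t^2|q|^2)+o(1)$. This proves \eqref{LW}.

Take $t$ small as in Lemma \ref{scale}, so that $t\le\eta$ and $\eta$ is smaller than any fixed power of $|w|$. Write $V=V(\sigma)$ and
\[
x=s_1s_2|V|^2\asymp\eta^2|V|^2 .
\]
By \eqref{sc}, we have $|q|^2N=|b-q\sigma|^2(1+x)$, $u=V/(1+x)$ and $\int\sigma_1g_1=\int\frac x{1+x}-t\eta$. So \eqref{LW} and \eqref{s2} give
\begin{equation}\label{F}
F(t)=\int\log|b-q\sigma|+\re\Big[\int\sigma u-\Phi_0(u)\Big]+\frac12\int\vartheta(x)+O(\eta^4+t\eta),
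\end{equation}
where $\vartheta(x)=\log(1+x)-x/(1+x)$.

We compare the first two terms with $f_1(w)$. Splitting the integral at $r=|w|\eta$ and using \eqref{V}, we get
\[
\|u-V\|_{L^1}\le C\int\min(|V|,\eta^2|V|^3)\le C(|w|^2\eta+\eta^2)\le C|w|^2\eta .
\]
With \eqref{s1}, this has two consequences. First, by Taylor's formula, replacing $u$ by $V$ in the bracket of \eqref{F} changes it by
\[
O\big(\|\sigma-R_0(u)\|_+\|u-V\|_{L^1}+\|u-V\|_{L^1}^2\big)=O(|w|^4\eta^2).
\]
Second, $\|\sigma-R_0(V)\|_+=O(|w|^2\eta)$. By Lemma \ref{analytic} we then have $\|\sigma-\sigma^w\|_+=O(|w|^2\eta)$, and so $\Psi_w(\sigma)=f_1(w)+O(|w|^4\eta^2)$. Altogether,
\[
F(t)-f_1(w)=\frac12\int\vartheta(x)+O(|w|^4\eta^2+t\eta).
\]

The function $\vartheta$ is increasing, and $0<\vartheta(x)\le\sqrt x$ for $x>0$. By \eqref{V} we have $x\ge c$ on the disc $r\le|w|\eta$, and $\int\sqrt x\le C\eta$. Hence
\[
c|w|^2\eta^2\le\int\vartheta(x)\le C\eta .
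\]
For small $w$ the lower bound dominates the error $O(|w|^4\eta^2)$. Let $t\to0$ and use the bounds on $\eta$ from Lemma \ref{scale}. With new constants,
\[
e^{-C/|w|^2}\le\log\det(b-qY)-f_1(w)\le e^{-c/|w|^2}.
\]
Let $f$ be the sum of $f_1$ and the harmonic function from Proposition \ref{disc}(1). This proves the inequalities of Theorem \ref{main}. The function $\log\tors(M,\rho_w)$ is subharmonic, so its value at $0$ is its upper limit at $0$, which is $f(0)$.

Finally, suppose that $\tors(M,\rho_w)$ were real-analytic near $0$. Being positive, it would have a real-analytic logarithm. Then $\log\tors(M,\rho_w)-f(w)$ would be real-analytic and vanish to infinite order at $0$, so it would vanish near $0$. This contradicts the lower bound. \qed

\begin{thebibliography}{99}

\bibitem{BYZ} S. Belinschi, Z. Yin and P. Zhong, \emph{The Brown measure of a sum of two free random variables, one of which is triangular elliptic}, arXiv:2209.11823.

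\bibitem{BR} L. B\'enard and J. Raimbault, \emph{Twisted $L^2$-torsion on the character variety}, arXiv:2009.06581; Publ. Mat. 66 (2022).

\bibitem{BV} N. Bergeron and A. Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu 12 (2013).

\bibitem{BL} P. Biane and F. Lehner, \emph{Computation of some examples of Brown's spectral measure in free probability}, Colloq. Math. 90 (2001).

\bibitem{Brown} L. G. Brown, \emph{Lidskii's theorem in the type II case}, in Geometric methods in operator algebras (Kyoto, 1983), Longman, 1986.

\bibitem{Duan} J. Duan, \emph{On the positivity of twisted $L^2$-torsion for 3-manifolds}, arXiv:2209.10145.

\bibitem{DFL} J. Dubois, S. Friedl and W. L\"uck, \emph{The $L^2$-Alexander torsion of 3-manifolds}, J. Topol. 9 (2016).

\bibitem{EH} C. Earle and R. Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970.

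\bibitem{HS} U. Haagerup and H. Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. 100 (2007).

\bibitem{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).

\bibitem{Liu} Y. Liu, \emph{Degree of $L^2$-Alexander torsion for 3-manifolds}, Invent. Math. 207 (2017).

\bibitem{Lueck} W. L\"uck, \emph{Twisting $L^2$-invariants with finite-dimensional representations}, J. Topol. Anal. 10 (2018).

\bibitem{LW} J. M. Luttinger and J. C. Ward, \emph{Ground-state energy of a many-fermion system. II}, Phys. Rev. 118 (1960).

\bibitem{MP1} P. Menal-Ferrer and J. Porti, \emph{Twisted cohomology for hyperbolic three manifolds}, Osaka J. Math. 49 (2012); arXiv:1001.2242.

\bibitem{MP2} P. Menal-Ferrer and J. Porti, \emph{Local coordinates for $\SL(n,\CC)$ character varieties of finite volume hyperbolic 3-manifolds}, Ann. Math. Blaise Pascal 19 (2012); arXiv:1111.4338.

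\bibitem{Osin} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{Spe} R. Speicher, \emph{Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. 132 (1998).

\bibitem{Voi} D. Voiculescu, \emph{Operations on certain non-commutative operator-valued random variables}, Ast\'erisque 232 (1995).

\bibitem{Whitney} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\bibitem{Zhong} P. Zhong, \emph{Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra}, arXiv:2108.09844.

\end{thebibliography}

\end{document}
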